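# Jackson's theorem and constructive description of Hardy–Sobolev spaces on arbitrary convex domains in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Jackson's inequality in the uniform norm for holomorphic polynomials on every bounded convex domain in $\mathbb C^2$. We also describe the Hölder and Hardy–Sobolev spaces of these domains by polynomial approximation. Nothing is assumed about the smoothness, curvature or type of the boundary. In $\mathbb C^n$ we obtain the Jackson–Bernstein theorem for all convex domains of class $C^{1,\beta}$. These results rest on a quantitative Runge theorem, which is shown to fail on a convex domain in $\mathbb C^4$.

*Keywords:* Jackson's theorem, Hardy–Sobolev spaces, convex domains, Cauchy–Leray–Fantappiè integral. *MSC:* 32E30, 41A10, 41A17.

## 1. Introduction

Our aim is to extend the constructive theory of holomorphic functions to convex domains with corners and flat pieces. Let $E_N(f)$ be the uniform distance on $\overline\Omega$ from $f$ to the holomorphic polynomials of degree at most $N$. We prove that on **every** bounded convex domain $\Omega\subset\mathbb C^2$
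$$E_N(f)\le C\,\omega_l(f,1/N),\qquad f\in A(\Omega),\ N\ge l. \tag{1}$$
We also prove that, for $1<p<\infty$, a function $f\in H^p(\Omega)$ belongs to the Hardy–Sobolev space $H^l_p(\Omega)$ if and only if some polynomials $P_{2^k}$ of degree at most $2^k$ satisfy
$$\int_{\partial\Omega}\Big(\sum_{k\ge1}\big(4^{kl}|f-P_{2^k}|^2+4^{-k}|\nabla^{l+1}P_{2^k}|^2\big)\Big)^{p/2}d\sigma<\infty. \tag{2}$$
In any dimension we prove (1) for convex domains of class $C^{1,\beta}$. In both settings, the rate $N^{-\alpha}$ alone characterizes the Hölder class exactly when the Siciak extremal function is bounded by a multiple of the distance to $\Omega$.

In the plane such theorems belong to the theory of Dzyadyk [6] and Dyn'kin [5], which allows corners. In several variables Shirokov proved the Jackson–Bernstein theorem for strictly pseudoconvex domains [15] and the direct theorem for strictly convex $C^2$ domains [16]. He later treated further restricted classes of convex domains [17, 18]. Rotkevich [12] characterized $H^l_p$ on strongly convex $C^3$ domains by the first half of the sum in (2), and that paper is our starting point. Strictly pseudoconvex domains are treated in [13, 14].

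The proofs in [12–14] use the nondegeneracy of the Levi form to estimate the Cauchy–Leray–Fantappiè kernel in absolute value. On a general convex domain those estimates are not available. We correct the kernel so that the error involves only the variation of one scalar function, which convexity controls. The weights in the correction are in the spirit of Berndtsson and Andersson [1]. The special role of $\mathbb C^2$ for convex domains is familiar from the $\bar\partial$-equation [9]. Inequality (1) for nonsmooth convex domains in dimension $n\ge3$ is not decided here.

There are six sections and an appendix. Section 2 fixes notation. Section 3 contains the corrected formula and its estimate. Section 4 proves the quantitative Runge theorem, and Section 5 deduces (1) and (2). Section 6 gives the counterexample in $\mathbb C^4$. A maximal inequality needed for (2) is proved in Appendix A.

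## 2. Notation and definitions

We write $\langle a,b\rangle=\sum a_jb_j$, and $\mathbb B$ is the open unit ball. After a translation and a dilation, the convex domain satisfies $r\mathbb B\subset\Omega\subset\mathbb B$. Put
$$K=\overline\Omega,\qquad d(z)=\operatorname{dist}(z,K),\qquad K_\delta=\{d<\delta\},\qquad \|f\|=\sup_K|f|.$$
The Minkowski functional $\rho_0$ of $\Omega$ is Lipschitz, and $d\le(\rho_0-1)_+\le d/r$. The radial projection of $\partial\Omega$ onto the sphere is bi-Lipschitz. Surface measure is denoted by $\sigma$.

The space $A(\Omega)$ consists of the holomorphic functions that are continuous on $K$. We put
$$\omega_l(f,t)=\sup\{|\Delta^l_vf(z)|:\ |v|\le t,\ z\in K,\ z+lv\in K\}.$$
For $0<\alpha<l$, the Hölder–Zygmund class $\Lambda^\alpha$ consists of those $f\in A(\Omega)$ with $\omega_l(f,t)=O(t^\alpha)$. A holomorphic function $f$ lies in $H^p(\Omega)$ if $\sup_{0<\lambda<1}\|f(\lambda\,\cdot)\|_{L^p(\partial\Omega)}<\infty$. It lies in $H^l_p(\Omega)$ if all its derivatives of order at most $l$ lie in $H^p(\Omega)$. The Siciak extremal function is
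$$V_K=\sup\{N^{-1}\log|Q|:\ N\ge1,\ \deg Q\le N,\ \|Q\|\le1\}.$$

The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\Omega$ and on fixed parameters such as $l,p,m$. For $n=2$, the constant in (1) depends only on $r$ and $l$.

## 3. A corrected Cauchy–Leray–Fantappiè formula

In this section $n=2$ and $\delta>0$ is small.

### 3.1. An auxiliary domain

Average $\rho_0$ against a smooth density on the unitary maps within $\delta$ of the identity, and multiply by $1-C\delta$. This gives a convex, positively homogeneous function $\rho_1$ that is smooth off the origin. Put
$$h^\pm(w)=\int_0^\infty\rho_1(e^{\pm i\delta u}w)e^{-u}du,\qquad \rho=\frac{h^++h^-}2,\qquad h=h^+,\qquad D=\{\rho<1\}.$$
The functions $h^\pm$ and $\rho$ are convex and positively homogeneous. For a suitable choice of the constant above,
$$(1-C\delta)\rho_0\le h^\pm\le(1-2\delta)\rho_0 .$$
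Hence $K_{c\delta}\subset\{\rho\le1-\delta\}$ and $\overline D\subset K_{C\delta}$.

Let $\nu=2\partial\rho$, regarded as a vector. Then $|\nu|\asymp1$ and $\operatorname{Re}\langle\nu(w),\cdot\rangle\le\rho$, with equality at $w$. Put $a(w)=\langle\nu(w),w\rangle$. Integration by parts gives
$$-\operatorname{Im}a(w)=\frac d{du}\rho(e^{iu}w)\Big|_{u=0}=\frac{h^+(w)-h^-(w)}{2\delta}.$$
Therefore $a=1-i(h-1)/\delta$ on $\partial D$.

For $w\in\partial D$, let $e=e(w)$ be a unit vector with $\langle\nu,e\rangle=0$. For a real function $u$, let $|\nabla_eu|$ be the length of its gradient along the complex direction $e$. Write $dw=dw_1\wedge dw_2$. Since $\bar\partial\rho\wedge dw=0$ on $\partial D$, we have
$$|da\wedge dw|\lesssim\delta^{-1}|\nabla_eh|\,d\sigma\quad\text{on }\partial D. \tag{3}$$

Given $z\in\mathbb C^2$, write $z=xw+te$, and put
$$s=\langle\nu(w),w-z\rangle=a(1-x),\qquad \Delta=\det(w,z).$$
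Then $x=\langle\nu,z\rangle/a$, $|\Delta|\asymp|t|$, $|w-z|\asymp|s|+|t|$, and $\operatorname{Re}s\ge1-\rho(z)$.

Let $\tau(w)$ be the largest number such that $\rho(w+\zeta e)\le1+\delta$ for $|\zeta|\le\tau(w)$. Clearly $\delta\lesssim\tau\lesssim1$. For $z\in\partial D$ and $A\ge1$ define
$$S_A(z)=\{w\in\partial D:\ |s|\le A\delta,\ |t|\le A\tau(w)\}.$$

### 3.2. Flat sectors

**Definition 3.1.** Let $u$ be $\rho$ or $\rho_0$, and let $0<\varepsilon\le1$ and $b,R>0$. A pair of vectors $(\nu,e)$ is a *flat sector at $z$ with parameters $(\varepsilon,b,R)$* if
$$|\nu|\asymp1,\quad |e|=1,\quad \langle\nu,e\rangle=0,\quad \operatorname{Re}\langle\nu,\cdot\rangle\le u,\quad \operatorname{Re}\langle\nu,z\rangle\ge1-b,$$
and $u(z+\zeta e)\le1+b$ for $|\zeta|\le R$, $|\arg\zeta|\le\varepsilon$. We define the number $\gamma$ by $\langle\nu,\cdot\rangle=\gamma\det(e,\cdot)$, so that $|\gamma|\asymp1$.

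The antisymmetry of the determinant forces such sectors to be almost parallel.

**Lemma 3.1.** *There is $c_0\in(0,1/100)$ with the following property. If two flat sectors at $z$ have parameters $(\varepsilon,b,R)$ and $(\varepsilon,b',R')$, and $|\gamma-\gamma'|\le c_0\varepsilon$, then*
$$|\det(e,e')|\lesssim\frac{b+b'}{\varepsilon\min(R,R')}.$$

*Proof.* Let $\zeta=e^{\pm i\varepsilon}\min(R,R')$ and $X=\langle\nu,e'\rangle=\gamma\det(e,e')$. Then
$$\operatorname{Re}(\zeta X)\le u(z+\zeta e')-\operatorname{Re}\langle\nu,z\rangle\le b+b'.$$
Exchanging the sectors gives $\operatorname{Re}(-\zeta X\gamma'/\gamma)\le b+b'$. Hence
$$|\operatorname{Re}(\zeta X)|\le b+b'+Cc_0\varepsilon|\zeta X|.$$
For one of the two signs the left side is at least $\varepsilon|\zeta X|/2$. It remains to take $c_0$ small. $\square$

**Lemma 3.2.** *For $z\in\partial D$ and $A\ge1$,*
$$\int_{S_A(z)}\frac{|\nabla_eh(w)|}{|t|}\,d\sigma(w)\lesssim A^{13}\delta^2 .$$

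*Proof.* Projecting to the sphere shows that $\int_{|w-z|\le R}|\Delta|^{-1}d\sigma\lesssim R^2$. So the points with $|t|\le C_1A^2\delta$ contribute $O(A^4\delta^2)$. Here $C_1$ is a large constant. We consider only the remaining points.

*Division into classes.* Put $\varepsilon=1/(10A)$. Choose the phase of $e(w)$ so that $t=-R$ with $R=R(w)>0$. Then $w=z+R\,e+O(A\delta)$ and $R/A\le\tau(w)$. Let $T(R)\subset\mathbb C$ be the convex hull of $0$ and the disc $|\zeta-R|\le R/A$. By convexity,
$$\rho(z+\zeta e)\le1+CA\delta,\qquad\zeta\in T(R). \tag{4}$$
The set $T(R)$ contains the sector $|\arg\zeta|\le\varepsilon$, $|\zeta|\le(1+3\varepsilon)R$. In particular, $(\nu(w),e(w))$ is a flat sector at $z$ with parameters $(\varepsilon,CA\delta,R)$.

Divide the points $w$ into $O(A^6)$ Borel classes, in each of which $e$ and $\gamma$ vary by at most $c_0\varepsilon$. Fix a class $S$. Choose $w_0\in S$ such that $R\le(1+\varepsilon/2)R_0$ on $S$, where the index $0$ refers to $w_0$. Lemma 3.1 gives $|\det(e,e_0)|\lesssim A^2\delta/R$ on $S$.

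Let $e_0^\perp$ be a unit vector orthogonal to $e_0$. If $C_1$ is large, every point $\lambda w$ with $w\in S$ and $1\le\lambda\le1+\delta$ has the form $z+\xi e_0^\perp+\zeta e_0$, where
$$|\xi|\lesssim A^2\delta,\qquad |\zeta|\asymp R(w),\qquad \zeta\in T'=\{|\arg\zeta|\le\varepsilon/2,\ |\zeta|\le(1+2\varepsilon)R_0\}.$$
Moreover $|\det(e,e_0)|\asymp|\langle\nu(w),e_0\rangle|=|\nabla_{e_0}\rho(w)|$, so
$$|\nabla_eh(w)|\lesssim|\nabla_{e_0}h(w)|+|\nabla_{e_0}\rho(w)|.$$
The gradients of $h$ and $\rho$ are constant on rays from the origin. Passing to a volume integral, we obtain
$$\int_S\frac{|\nabla_eh|}{|t|}d\sigma\lesssim\frac1\delta\sum_{u\in\{h,\rho\}}\int_{|\xi|\lesssim A^2\delta}d^2\xi\int_{T'}\frac{|\nabla\varphi(\zeta)|}{|\zeta|}\,d^2\zeta, \tag{5}$$
where $\varphi(\zeta)=u(z+\xi e_0^\perp+\zeta e_0)-1$.

*The inner integral.* The function $\varphi$ is convex, and $|\varphi|\le b:=CA^2\delta$ on $T(R_0)$. The upper bound comes from (4) and the lower bound from $\rho\ge\operatorname{Re}\langle\nu(w_0),\cdot\rangle$. For $u=h$ we also use $|h-\rho|\lesssim\delta\rho$.

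Let $\partial_\pm$ be the derivatives in the directions $e^{\pm i\varepsilon}$, and let $\partial_{\rm rad}$ be the radial derivative. For $\zeta\in T'$, the points $\zeta+\varepsilon R_0e^{\pm i\varepsilon}$ lie in $T(R_0)$. Hence $\partial_\pm\varphi(\zeta)\le J:=2b/(\varepsilon R_0)$.

On $T'$ we have $\partial_{\rm rad}=\alpha_+\partial_++\alpha_-\partial_-$ with $1/5\le\alpha_\pm\le1$. Thus
$$\alpha_+(J-\partial_+\varphi)+\alpha_-(J-\partial_-\varphi)\le2J+|\partial_{\rm rad}\varphi|.$$
Both terms on the left are nonnegative, so $|\nabla\varphi|\lesssim\varepsilon^{-1}(J+|\partial_{\rm rad}\varphi|)$.

The variation of the convex function $\varphi$ on each radius of $T'$ is at most $4b$. In polar coordinates the inner integral in (5) is therefore $O(JR_0+b)=O(A^3\delta)$. Each class contributes $O(A^7\delta^2)$, and the lemma follows. $\square$

### 3.3. The formula and its estimate

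Put $\psi(u)=(1-e^{-u})/u$. This entire function satisfies
$$|\psi(u)|+|\psi'(u)|+\Big|\frac{1-\psi(u)}u\Big|\lesssim\frac{e^{(-\operatorname{Re}u)_+}}{1+|u|}. \tag{6}$$

**Lemma 3.3.** *There is a function $W(w,z)$, Borel in $w\in\partial D$ and entire in $z$, such that $W=1$ for $z\in\mathbb Cw$ and*
$$|W(w,z)|\lesssim e^{(\rho(z)-1)_+/\delta}\,\frac{(1+|s|/\delta)^2}{1+|t|/\tau(w)}.$$

*Proof.* Choose, measurably in $w$, a point $w'=w+\zeta_0e$ with $|\zeta_0|=\tau(w)$ and $\rho(w')=1+\delta$. Put $\ell(z)=\langle\nu(w'),w'-z\rangle$ and $b=|\ell(w)|$. Then $\operatorname{Re}\ell(z)\ge1+\delta-\rho(z)$, so $b\ge\delta$. Also
$$\ell(z)=\ell(xw)-t\,\ell(w)/\zeta_0,\qquad|\ell(xw)|\lesssim b(1+|s|/\delta).$$
Consequently $1+|t|/\tau\lesssim(1+|\ell(z)|/b)(1+|s|/\delta)$. Define
$$W=\psi(\ell(z)/b)+\ell(xw)\,\frac{1-\psi(\ell(z)/b)}{\ell(z)}.$$
This function is entire because $x$ is linear in $z$, and it equals $1$ when $z=xw$. The estimate follows from (6). $\square$

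**Lemma 3.4.** *Let $g$ be holomorphic near $\overline D$, let $\Phi$ be entire with $\Phi(0)=1$, and let $m\in\mathbb N$. There is an entire function $G$ such that, for $z\notin\partial D\cup\{0\}$,*
$$\mathbf 1_D(z)g(z)-G(z)=\frac1{2\pi i}\oint_{\lambda z\in\partial D}\frac{g(\lambda z)\Phi(s)}{\lambda-1}\,d\lambda-c_*\int_{\partial D}g\,x\,\Phi'(s)\,W^m\,\frac{da\wedge dw}{\Delta}. \tag{7}$$
*In the first integral $s$ is evaluated at $w=\lambda z$. The constant $c_*=\pm(2\pi)^{-2}$ is fixed by the orientation.*

*Proof.* The function
$$Q(a,x)=x\,\frac{1-\Phi(a(1-x))}{1-x}$$
is entire, and $Q_a=-x\Phi'(s)$.

Fix $z$. The line $\mathbb Cz$ meets $\partial D$ transversally. In linear coordinates $w=\lambda z+\mu z^\perp$ we have $dw/\Delta=-d\lambda\wedge d\mu/\mu$. Apply Stokes' theorem to the form $gQ\,dw/\Delta$ on $\partial D\cap\{|\mu|>\epsilon\}$ and let $\epsilon\to0$. Since $g$ and $\Delta$ are holomorphic in $w$, this gives
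$$\frac1{2\pi i}\oint g(\lambda z)\,Q\,d\lambda=c_*\int_{\partial D}g\,\frac{(Q_x\,dx+Q_a\,da)\wedge dw}{\Delta}.$$
On the curve, $x=1/\lambda$ and $Q=(1-\Phi(s))/(\lambda-1)$. By Cauchy's formula, the left side equals $\mathbf 1_D(z)g(z)$ minus the first term on the right of (7).

Put $w^*=\nu/a$, so that $dx=\langle dw^*,z\rangle$. Since $\langle w^*,w\rangle=1$, the form $\langle dw^*,z\rangle\wedge dw$ vanishes for $z=w$. It is linear in $z$, so it equals $\Delta\,dS$, where the Leray form $dS$ does not depend on $z$.

By Lemma 3.3, the quotient $(1-W^m)/\Delta$ is entire in $z$ and locally bounded uniformly in $w$. Thus
$$G=c_*\int_{\partial D}g\,Q_x\,dS-c_*\int_{\partial D}g\,x\,\Phi'(s)\,\frac{1-W^m}{\Delta}\,da\wedge dw$$
is entire and satisfies (7). $\square$

Fix $m\ge14$. For $z\ne0$ put $z'=z/\rho(z)$ and
$$\mathcal Ng(z)=\sum_{A=1,2,4,\dots}A^{13-m}\sup_{S_A(z')}|g|.$$
Clearly $\mathcal Ng\lesssim\sup_{\partial D}|g|$.

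**Theorem 3.5.** *For every $M\ge1$ there is an entire function $G$ such that*
$$|g(z)-G(z)|\lesssim e^{-M/2}\,\mathcal Ng(z)\qquad\text{if }1-C\delta\le\rho(z)\le1-\delta, \tag{8}$$
$$|G(z)|\lesssim e^{CM(\rho(z)-1)/\delta}\sup_{\partial D}|g|\qquad\text{if }\rho(z)\ge1+\delta. \tag{9}$$

*Proof.* Use Lemma 3.4 with $\Phi(s)=e^{-Ms/\delta}\psi(s/\delta)^{3m}$. Write $\rho(z)=1+q\delta$, so $|q|\ge1$. Let $s',t'$ be the coordinates corresponding to $z'$. We have
$$\operatorname{Re}s\ge-q\delta,\quad t=\rho(z)t',\quad |x/\Delta|\lesssim1/|t'|,\quad 1+|s'|/\delta\lesssim|q|(1+|s|/\delta).$$
Put $Y=M|q|^me^{Mq+4mq_+}$. By (3), (6) and Lemma 3.3, the second integral in (7) is at most a constant times
$$\frac Y{\delta^2}\int_{\partial D}|g|\,\frac{|\nabla_eh|}{|t'|}\Big(1+\frac{|s'|}\delta\Big)^{-m}\Big(1+\frac{|t'|}\tau\Big)^{-m}d\sigma .$$
Split $\partial D$ into $S_1(z')$ and the sets $S_A(z')\setminus S_{A/2}(z')$. Lemma 3.2 bounds this expression by $CY\mathcal Ng(z)$.

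On the curve in the first integral, $t'=0$ and $|\lambda-1|\gtrsim|w-z|/|z|\gtrsim\delta/|z|$, while $|d\lambda|=|dw|/|z|$. The part of this convex curve lying in $S_A(z')$ has length $O(A\delta)$. So the first integral obeys the same bound. Both estimates follow. $\square$

## 4. A quantitative Runge theorem

**Theorem 4.1.** *Let $\Omega\subset\mathbb C^n$ be bounded and convex. Assume that $n=2$, or that $\partial\Omega\in C^{1,\beta}$ for some $\beta\in(0,1)$. Let $0<\delta\le1$, and let $g$ be holomorphic on $K_\delta$ with $|g|\le1$. Then for every $N$ there is a polynomial $P$ of degree at most $N$ with*
$$|g-P|\le Ce^{-cN\delta}\ \text{ on }K_{c\delta},\qquad|P(z)|\le Ce^{CNd(z)}\ \text{ on }\mathbb C^n .$$

It suffices to find, for each large $M$, a holomorphic function $G$ on $9\mathbb B$ with
$$|g-G|\lesssim e^{-cM}\ \text{ on }K_{c\delta},\qquad|G(z)|\lesssim e^{CMd(z)/\delta}. \tag{10}$$
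Indeed, if $N\delta$ is bounded we take $P=0$. Otherwise take $M=c_1N\delta$, with $c_1$ so small that $|G|\lesssim e^{N/2}$ on $9\mathbb B$. The Taylor polynomial $P$ of $G$ of degree $N$ then satisfies $|G-P|\lesssim e^{-N/2}$ on $3\mathbb B$. For $|z|\ge3$ we use $|P(z)|\le(|z|/3)^N\sup_{3\mathbb B}|P|$.

### 4.1. Arbitrary convex domains in $\mathbb C^2$

Apply Theorem 3.5 with a small multiple of $\delta$ in place of $\delta$, so that $\overline D\subset K_\delta$. Estimate (8) and the maximum principle give the first half of (10). They also give the second half on $K_{c\delta}$. Outside $K_{c\delta}$, the second half follows from (9) and the maximum principle. This proves Theorem 4.1 for $n=2$.

We record a pointwise version, with $\delta$ as in Section 3. If $N\delta$ is large, the same polynomial satisfies
$$|g(y)-P(y)|\lesssim e^{-cN\delta}\,\mathcal Ng(y)\qquad\text{when }\operatorname{dist}(y,\partial\Omega)\le c\delta. \tag{11}$$
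To see this, note that $S_A=\partial D$ for $A\ge C/\delta$. Hence $\sup_{\partial D}|g|\lesssim\delta^{-m}\mathcal Ng(y)$, and the truncation error $e^{-N/2}\sup_{\partial D}|g|$ is absorbed into the right side of (11).

### 4.2. Domains of class $C^{1,\beta}$

Here we double the neighbourhood repeatedly. The essential point is that the loss at each step does not depend on its width.

**Lemma 4.2.** *Let $\partial\Omega\in C^{1,\beta}$, let $M$ be large, and let $0<t\le10$. If $G$ is holomorphic on $K_t$ and $|G|\le1$, there is a holomorphic function $\widetilde G$ on $K_{2t}$ with*
$$|\widetilde G|\le M^Ce^M\ \text{ on }K_{2t},\qquad|G(z)-\widetilde G(z)|\le M^Ce^{-M+Md(z)/t}\ \text{ on }K_{t/2}.$$

*Proof.* Let $0<u\le10$. The outer unit normal $\mathbf n(w)$ of $\partial K_u$ is Lipschitz with constant $O(1/u)$. Put $s=\langle\overline{\mathbf n(w)},w-z\rangle$, so that $\operatorname{Re}s\ge u-d(z)$. The Cauchy–Leray–Fantappiè formula [11], which extends to Lipschitz normals by smoothing, reads
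$$F(z)=\int_{\partial K_u}F(w)\,s^{-n}\,dS(w),\qquad z\in K_u. \tag{12}$$
The total variation of $dS$ is $O(u^{1-n})$. Put $q=2+2/\beta$.

*Case $t\ge M^{-q}$.* Take $u=t(1-1/M)$ and $F=G$. Define $\widetilde G$ by replacing $s^{-n}$ in (12) with
$$\frac1{(n-1)!}\int_0^{M/t}\lambda^{n-1}e^{-\lambda s}d\lambda.$$
The difference from $s^{-n}$ is the same integral over $(M/t,\infty)$. Both estimates follow from $\operatorname{Re}s\ge u-d(z)$ and $1/t\le M^q$.

*Case $t<M^{-q}$.* Put $u=3M^{-q}$ and $\kappa=t/(Mu)<1$. Let $w_0\in\partial\Omega$ have normal $\mathbf n$. Smoothness gives $d(w_0+v)\lesssim|v|^{1+\beta}$ whenever $\operatorname{Re}\langle\overline{\mathbf n},v\rangle\le0$. Apply this to $v/\kappa$ and use convexity. For all $y\in K$ and $v\in\mathbb C^n$ we get
$$d\big((1-\kappa)y+\kappa w_0+v\big)\le(\operatorname{Re}\langle\overline{\mathbf n},v\rangle)_++C|v|^{1+\beta}\kappa^{-\beta}. \tag{13}$$

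For $z\in K_{2t}$, $w=w_0+u\mathbf n\in\partial K_u$ and $|\zeta|\le3\sqrt M$, put
$$Z=(1-\kappa)z+\kappa w+t\zeta\mathbf n.$$
Use (13) with $y$ the point of $K$ nearest to $z$. Then $|v|\lesssim t\sqrt M$, so the last term of (13) is at most $t/M$. Hence
$$Z\in K_t\quad\text{if}\quad\operatorname{Re}\zeta\le1-d(z)/t-3/M. \tag{14}$$

Let $I$ be the segment $\operatorname{Re}\zeta=-1-3/M$, $|\operatorname{Im}\zeta|\le2\sqrt M$, oriented downwards. Define
$$\widetilde G(z)=\int_{\partial K_u}\Big(\frac1{2\pi i}\int_IG(Z)\,e^{\zeta^2-M\zeta}\,\frac{d\zeta}\zeta\Big)s^{-n}\,dS(w).$$
On $K_{2t}$ we have $\operatorname{Re}s\ge M^{-q}$. By (14), $\widetilde G$ is holomorphic there and $|\widetilde G|\le M^Ce^M$.

For $z\in K_{t/2}$, complete $I$ to a rectangle whose right side is $\operatorname{Re}\zeta=1-d(z)/t-3/M$. By the residue theorem, the expression in parentheses equals
$$G((1-\kappa)z+\kappa w)+O\big(e^{-M+Md(z)/t}\big).$$
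Formula (12), applied to $w\mapsto G((1-\kappa)z+\kappa w)$, returns $G(z)$. This proves the second estimate. $\square$

To prove (10), put $G_0=g$, $t_k=2^k\delta$ and $M_k=(k+1)^2M+\sum_{i<k}M_i$. Then $M_k\le12\cdot2^kM$. For large $M$ we also have $\prod_{i\le k}M_i^C\le e^{(k+1)^2M/2}$.

Obtain $G_{k+1}$ from $G_k$ by Lemma 4.2 with parameters $t_k,M_k$. By induction,
$$|G_k|\le e^{M_k}\ \text{ on }K_{t_k},\qquad|G_{k+1}-G_k|\le e^{-(k+1)^2M/2}\,e^{12Md(z)/\delta}\ \text{ on }K_{t_k/2}.$$
Stop at the first $k$ with $t_k\ge10$, and let $G=G_k$.

Summing all the differences gives both estimates in (10) near $K$. If $d(z)\ge\delta/2$, start the sum at the first $j$ with $d(z)<t_j/2$, or take $j=k$ if there is no such index. Then $t_j\le4d(z)$, which gives the growth estimate. Theorem 4.1 is proved. $\square$

## 5. Constructive description of Hölder and Hardy–Sobolev spaces

For $l\in\mathbb N$ and $j\ge0$ put $\eta_j=2^{-j}/l$ and
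$$f_j(z)=\sum_{i=1}^l(-1)^{i+1}\binom li f((1-i\eta_j)z),\qquad g_j=f_{j+1}-f_j,\qquad g_{-1}=f_0 .$$
Then $f(z)-f_j(z)=\pm\Delta^l_{-\eta_jz}f(z)$. We shall use the following observation.

$(*)$ Let $j\ge0$, $z\in\partial\Omega$, and let $\lambda$ be real with $|\lambda-1|\le\eta_j/4$. Then $g_j(\lambda z)$ is a combination, with bounded coefficients, of values of $F(t)=f(tz)$ at points $t\ge0$ with $1-t\asymp2^{-j}$. This combination vanishes when $F$ is a polynomial of degree less than $l$.

### 5.1. Uniform approximation

**Theorem 5.1.** *Under the assumptions on $\Omega$ in Theorem 4.1, inequality (1) holds.*

*Proof.* Subtract from $f$ its Taylor polynomial of degree $l-1$. We first check that now $\|f\|\lesssim\omega_l(f,1)$.

Let $f=\sum_{j\ge l}H_j$ be the homogeneous expansion. On $r\mathbb B$ we have $\Delta^l_{z/l}f(0)=\sum c_jH_j(z)$ with $c_j\ge l^{-j}$. Hence $|H_j|\le l^j\omega_l(f,1)$ on $r\mathbb B$, and $|f|\lesssim\omega_l(f,1)$ on $(r/2l)\mathbb B$. By Whitney's theorem [19], on each segment $[0,z]\subset K$ the function $f$ is within $C\omega_l(f,1)$ of a polynomial of degree less than $l$. So the bound extends to all of $K$.

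Whitney's theorem, $(*)$ and the maximum principle give $|g_j|\lesssim\omega_l(f,2^{-j})$ on $K_{c2^{-j}}$ for $j\ge0$. By the previous paragraph, this also holds for $j=-1$.

Let $2^k\le N<2^{k+1}$. Approximate each of $g_{-1},\dots,g_{k-1}$ by Theorem 4.1, and let $P_N$ be the sum of these polynomials. Since $\omega_l(f,2^{-j})\le2^{l(k-j)}\omega_l(f,2^{-k})$,
$$\|f-P_N\|\lesssim\omega_l(f,2^{-k})+\sum_{j<k}e^{-c2^{k-j}}\omega_l(f,2^{-j})\lesssim\omega_l(f,1/N).\qquad\square$$

**Theorem 5.2.** *Let $\Omega$ be as in Theorem 4.1, and let $0<\alpha<l$.*

1. *A function $f$ belongs to $\Lambda^\alpha$ if and only if there are polynomials $P_N$ of degree at most $N$ with $\|f-P_N\|=O(N^{-\alpha})$ and $\|\nabla^lP_N\|=O(N^{l-\alpha})$.*
2. *The equality $\Lambda^\alpha=\{f:E_N(f)=O(N^{-\alpha})\}$ holds if and only if $V_K\le Cd$.*
3. *The equality in part 2 holds whenever $\partial\Omega\in C^{1,\beta}$.*

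*Proof.* 1. Let $f\in\Lambda^\alpha$, and take $P_N$ from the previous proof. Its $j$-th summand is $O(2^{-j\alpha})$ on $K_{c2^{-j}}$. Cauchy's inequalities give $\|\nabla^lP_N\|=O\big(\sum_{j<k}2^{j(l-\alpha)}\big)=O(N^{l-\alpha})$. The converse follows from
$$\omega_l(f,t)\lesssim\|f-P_N\|+t^l\|\nabla^lP_N\|,\qquad N\asymp1/t.$$

2. If $V_K\le Cd$, then $\|\nabla^lQ\|\lesssim N^l\|Q\|$ for $\deg Q\le N$. Apply this to differences of best approximants of consecutive dyadic degrees. This gives the derivative bound of part 1 for dyadic $N$, which suffices.

Conversely, suppose the two classes coincide. By the closed graph theorem, $\omega_l(Q,t)\le C(Nt)^\alpha\|Q\|$ for $\deg Q\le N$. Take $\eta=c/N$ so small that $l\eta<1$ and $\omega_l(Q,\eta)\le\|Q\|/2$. Expanding $\Delta^l_{-\eta z}Q(z)$ gives
$$\|Q\|\le2^{l+1}\sup_{(1-\eta)K}|Q|.$$
Applying this to dilates of $Q$, we get $|Q(z)|\le2^{l+1}\rho_0(z)^{CN}\|Q\|$ for $z\notin K$. Passing to powers of $Q$ yields $V_K\le C\log^+\rho_0\lesssim d$.

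3. There is a fixed $C^{1,\beta}$ Jordan domain $U$ in the left half-plane, with $0\in\partial U$, such that $w+U\mathbf n(w)\subset K$ for every $w\in\partial\Omega$. So $V_K(w+t\mathbf n(w))$ is at most the exterior Green function of $U$ at $t$. This is $O(t)$ by the Kellogg–Warschawski theorem [10]. $\square$

The condition in part 2 fails for the product of a square and a disc. So the derivative bound in part 1 cannot be omitted in general.

### 5.2. Hardy–Sobolev spaces

Let $n=2$. For $z\in\partial\Omega$, let $\Gamma(z)$ be a nontangential region of large aperture. Write $\operatorname{dist}y=\operatorname{dist}(y,\partial\Omega)$ and
$$F^*(z)=\sup_{\Gamma(z)}|F|,\qquad(\mathbf SF)^2(z)=\int_{\Gamma(z)}\frac{|\nabla F(y)|^2}{(\operatorname{dist}y)^2}\,dV(y).$$
Let $\mathbf M$ be the Hardy–Littlewood maximal operator on $\partial\Omega$. We use two consequences of Dahlberg's theorems for Lipschitz domains [3, 4]. For holomorphic $F$ and $1<p<\infty$,
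$$\|F\|_{H^p}\asymp\|F^*\|_p\asymp\|\mathbf SF\|_p+|F(0)|,\qquad\text{and}\qquad F^*\lesssim\mathbf M|F|\ \text{ if }F\in H^p. \tag{15}$$
The last inequality holds because $|F|^{1/2}$ is subharmonic and the density of harmonic measure satisfies the reverse Hölder inequality with exponent $2$.

For $w\in\partial\Omega$ and small $\delta$ define
$$\mathcal E(w,\delta)=\{v:\ \rho_0(w+\zeta v)<1+\delta\text{ for all }|\zeta|\le1\},\qquad B_A(w,\delta)=(w+A\mathcal E(w,\delta))\cap\partial\Omega .$$
Let $\mathcal M_{A,\delta}u(z)$ be the supremum of the means of $|u|$ over $B_{1/4}(w,\delta)$, taken over all $w$ with $z\in B_A(w,\delta)$. Theorem A.1 in the appendix states that
$$\Big\|\Big(\sum_j(\mathcal M_{A,\delta_j}u_j)^2\Big)^{1/2}\Big\|_p\lesssim A^{\varkappa(p)}\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty. \tag{16}$$

**Theorem 5.3.** *Let $\Omega\subset\mathbb C^2$ be any bounded convex domain, and let $1<p<\infty$, $l\in\mathbb N$ and $f\in H^p(\Omega)$. Then $f\in H^l_p(\Omega)$ if and only if (2) holds for some polynomials $P_{2^k}$ of degree at most $2^k$.*

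*Proof.* Assume (2). For $y\in\Gamma(z)$ with $\operatorname{dist}y\asymp2^{-k}$, Cauchy's inequalities and (15) give
$$|\nabla^{l+1}f(y)|\lesssim\mathbf M|\nabla^{l+1}P_{2^k}|(z)+2^{k(l+1)}\mathbf M|f-P_{2^k}|(z).$$
The integral of $(\operatorname{dist}y)^{-2}$ over this part of $\Gamma(z)$ is $O(4^{-k})$. By the Fefferman–Stein inequality [7], $\mathbf S(\nabla^lf)\in L^p$. So the derivatives of order $l$ lie in $H^p$. The lower derivatives do as well, by radial integration.

Now let $f\in H^l_p$. Form $f_j$ and $g_j$ with $l+1$ in place of $l$, and put
$$u_j(z)=2^{-j}\sup\{|\nabla^{l+1}f(y)|:\ y\in\Gamma(z),\ c2^{-j}\le\operatorname{dist}y\le C2^{-j}\}.$$
By the mean value inequality and (15), $(\sum u_j^2)^{1/2}\in L^p$. For $j\ge0$, Taylor's formula and $(*)$ give
$$\sup_{|\lambda-1|\le\eta_j/4}|g_j(\lambda z)|\lesssim2^{-jl}u_j(z),\qquad2^{-j}|\nabla^{l+1}f_j(z)|\lesssim u_j(z), \tag{17}$$
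where $\lambda$ is real. Also $f-f_k=\sum_{j\ge k}g_j$ almost everywhere on $\partial\Omega$.

Apply Section 3 to $g_j$ with $\delta=\delta_j=c_12^{-j}$, where $c_1$ is small, and with $m>14+\varkappa(p)$. Let $z\in\partial\Omega$ and $|y-z|\le c\delta_j$. We claim that
$$\sup_{S_A(y')}|g_j|\lesssim2^{-jl}\,\mathcal M_{CA,\delta_j}u_j(z). \tag{18}$$

Let $w\in S_A(y')$. Write $w=\lambda\tilde w$ with $\tilde w\in\partial\Omega$ and $\lambda=1+O(\delta_j)$, and put $\mathcal E=\mathcal E(\tilde w,\delta_j)$. Since $|\rho-\rho_0|\lesssim\delta_j$ on bounded sets, $C\mathcal E$ contains both $\tau(w)e(w)$ and $\delta_j\mathbb B$. Hence $z\in B_{CA}(\tilde w,\delta_j)$.

The set $\mathcal E$ is balanced, so $|g_j(w)|$ is at most the mean of $|g_j|$ over $\lambda(\tilde w+c\mathcal E)$. By property (c) of Appendix A, this set lies in a shell $|\rho_0-1|\lesssim\delta_j$ and projects radially into $B_{1/4}(\tilde w,\delta_j)$, whose measure is comparable to $|\mathcal E|/\delta_j$. Now (17) gives (18).

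Take $N=2^{k+k_0}$ with $k_0$ a large constant. Approximate $g_0,\dots,g_{k-1}$ as in (11), approximate $g_{-1}$ by Theorem 4.1, and let $P_N$ be the sum. By (11), (17), (18) and Cauchy's inequalities,
$$\begin{aligned}2^{kl}|f-P_N|+2^{-k}|\nabla^{l+1}P_N|\lesssim{}&\sum_{j\ge k}2^{(k-j)l}u_j+C_f\,2^{kl}e^{-c2^k}\\&+\sum_{0\le j<k}2^{(k-j)l}e^{-c2^{k-j}}\sum_AA^{13-m}\mathcal M_{CA,\delta_j}u_j .\end{aligned}$$
Young's inequality for sequences and (16) show that the $\ell^2$-norm in $k$ of the right side belongs to $L^p$. Taking the first $k_0$ polynomials to be zero, we obtain (2). $\square$

## 6. A counterexample in $\mathbb C^4$

Theorem 4.1, applied with $N\asymp1/\delta$, is false without its assumptions on $\Omega$.

**Theorem 6.1.** *There are a bounded convex domain in $\mathbb C^4$, numbers $\varepsilon_0>0$ and $\delta_k\to0$, and entire functions $g_k$, uniformly bounded on $K_{\delta_k}$, with the following property. For no constant $C_*$ do there exist entire functions $G_k$ satisfying, for all $k$,*
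$$\|g_k-G_k\|\le\varepsilon_0,\qquad|G_k(z)|\le C_*e^{C_*d(z)/\delta_k}. \tag{19}$$

*Proof.* The idea is to use three variables to force an approximant, as a function of the fourth, to be almost bounded on a nonconvex set.

*The planar data.* Write $\zeta=\xi+i\eta$. Fix a nonconstant entire function $H$ with $|H(\zeta)|\lesssim e^{|\zeta|^3}$ and $|H|\le1$ on the $6$-neighbourhood of $\{\xi\ge-|\eta|\}$. A multiple of the Mittag-Leffler function $E_{1/3}(-\zeta)$ has these properties. Choose $\zeta_1,\zeta_2>0$ and $\varepsilon_0>0$ with $|H(\zeta_1)-H(\zeta_2)|>6\varepsilon_0$.

Let $\Sigma=\{\xi\ge|\eta|\}$. For each large $k$ put
$$R=k,\quad M=R^5,\quad L=\lfloor e^{2M}/M\rfloor,\quad b=4RM,\quad\Sigma_\pm=\Sigma+R(1\pm i)\subset\Sigma.$$
The set $\Sigma_\pm-2R$ lies in the half-plane $\{\xi\pm\eta\ge0\}$ and coincides with it in the disc $|\zeta|\le R$.

By the Salem–Zygmund estimate for random polynomials [8, Ch. 6], there are signs $\epsilon_j$ such that
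$$\Big|\sum_{j\le J}\epsilon_je^{i(uj+vj^2)}\Big|\lesssim\sqrt{L\log L}\lesssim e^M,\qquad J\le L,\ u,v\in\mathbb R. \tag{20}$$

*The domain.* Let $p_k=(\cos2^{-k},\sin2^{-k},0)$. Let $U_k\subset\mathbb R^3$ be the ball of radius $c4^{-k}$ about $p_k$, with $c$ small. Then $(p_k-x)\cdot p_k\gtrsim4^{-k}$ on
$$Y_k=\{|x|\le1/2\}\cup\bigcup_{i\ne k}U_i .$$

Let $\delta=\delta_k$ and $T=\delta^{-2/3}$. Let $(X_0,X_1)$ be $T$ times the orthonormal coordinates of $x-p_k$ in the plane perpendicular to $p_k$. Let $X_2=C_kT\,(p_k-x)\cdot p_k$. For $1\le j\le L$ consider the affine functions
$$\phi_j=MX_0-b(j^2X_0-2jX_1+X_2).$$
We choose $C_k$, independently of $\delta$, so that $\phi_j\le-b$ on $Y_k$.

Let $v_0$ and $v_i$, $1\le i\le L$, be the points with $X$-coordinates $(0,0,0)$ and $(1,i,i^2)$. Then
$$\phi_j(v_0)=0,\qquad\phi_j(v_i)=M-b(i-j)^2.$$
For fixed $k$, as $\delta\to0$, we have $|v_i-v_0|=O(\delta^{2/3})$ and $|\nabla\phi_j|=O(\delta^{-2/3})$. Also $|\nabla\phi_i-\nabla\phi_j|\ge\delta^{-2/3}$ for $i\ne j$. We can therefore fix $\delta_k<1/(3R)$ so small that $v_i\in U_k$ and
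$$\delta|\nabla\phi_j|\le\frac1L,\qquad\frac k\delta|v_i-v_0|^2\le1,\qquad\exp\Big(-\frac{\delta|\nabla\phi_i-\nabla\phi_j|^2}{4k}\Big)\le\frac1{kL}\quad(i\ne j). \tag{21}$$

Let $\mathbb D$ be the closed unit disc. Let $K'\subset\mathbb C\times\mathbb R^3$ be the closed convex hull of $(\Sigma\cap\mathbb D)\times\{|x|\le1/2\}$ and of the sets
$$(\delta_k\Sigma_+\cap\mathbb D)\times\{v_0\},\qquad(\delta_k\Sigma_-\cap\mathbb D)\times\{v_1,\dots,v_L\},$$
taken for all $k$. Define
$$K=\{(z_0,x+iy):\ (z_0,x)\in K',\ |y|\le1\},$$
$$g_k(z_0,z)=H(z_0/\delta-2R)\,F(z),\qquad F=e^{-M}\sum_j\epsilon_je^{\phi_j}.$$
The domain is the interior of $K$.

*The functions $g_k$ are uniformly bounded on $K_{\delta_k}$.* For a point of $K_\delta$, the vector $x$ lies within $\delta$ of a convex combination
$$x'=\theta_0v_0+\sum_{i\ge1}\theta_iv_i+\theta_*x_*,\qquad x_*\in\operatorname{conv}Y_k.$$
With $\theta=\sum_{i\ge1}\theta_i$, the number $z_0/\delta$ lies within $1$ of $\Sigma+\theta_0R(1+i)+\theta R(1-i)$. By (21), replacing $x$ by $x'$ changes $F$ by $O(e^{-M}\max_je^{\phi_j(x')})$. This error is harmless in each of the following three bounds.

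- The real and imaginary parts of $\phi_j$ are quadratic in $j$. Abel summation and (20) give $|F|\lesssim e^{M\theta}$.
- We have $\sum_i\theta_i(i-j)^2\ge\theta(j-\bar\imath)^2$, where $\bar\imath$ is the weighted mean of $i$. So $|F|\lesssim e^{-M(1-\theta)}$ if $b\theta\ge1$.
- If $\theta_*\ge1/R$, then $|F|\lesssim Le^{-b/R}\le e^{-M}$.

Thus $|F|\lesssim1$ always. Suppose that $\theta_*<1/R$, and that $\theta<1/R$ or $\theta>1-1/R$. Then $z_0/\delta$ lies within $6$ of $\Sigma_+\cup\Sigma_-$, so the factor $H$ is at most $1$ in modulus. In every other case $|F|\lesssim e^{-M/R}=e^{-R^4}$, while the factor $H$ is $O(e^{CR^3})$. Hence $|g_k|\lesssim1$ on $K_\delta$.

*There are no approximants.* Suppose that (19) holds, with $1\le C_*\le k$. From now on constants may depend on $C_*$, but not on $k$. Put $\Lambda=C_*/\delta$ and $G=G_k$. With $z=x+iy$, define
$$[G]_j(z_0)=\Big(\frac\Lambda\pi\Big)^{3/2}\int_{\mathbb R^3}G(z_0,z)\,e^{-\phi_j(z)+\Lambda\langle z-v_0,\,z-v_0\rangle}\,dy .$$
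This is an entire function of $z_0$. By Cauchy's theorem it does not depend on $x$.

Let $d_\pm=\operatorname{dist}(z_0,\delta\Sigma_\pm\cap\mathbb D)$. Since $(|y|-1)_+\le|y|^2/4$, we have $|G|\lesssim e^{\Lambda d_\pm+\Lambda|y|^2/4}$. The sign is $+$ at $x=v_0$ and $-$ at $x=v_j$.

First take $x=v_0$. By (21), the functions $e^{i\nabla\phi_j\cdot y}$ have a Gram matrix within $1/k$ of the identity with respect to the Gaussian measure $(\Lambda/\pi)^{3/2}e^{-\Lambda|y|^2}dy$. Therefore
$$\sum_j|[G]_j|^2\lesssim e^{2\Lambda d_+},\qquad\epsilon_je^M[g_k]_j=(1+O(1/k))\,H(z_0/\delta-2R).$$

Next take $x=v_j$. By (21), $e^M|[G]_j|\lesssim e^{\Lambda d_-}$. If $d_-=0$, we also get $e^M|[G-g_k]_j|\le3\varepsilon_0+o(1)$, since the region $|y|>1$ contributes $o(1)$ as $k\to\infty$.

Define
$$q_k(\zeta)=L^{-1}\sum_j\epsilon_je^M[G]_j(\delta(\zeta+2R)).$$
In the disc $|\zeta|\le R$ we have shown that
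$$|q_k|\lesssim e^{C_*|\zeta|},\qquad|q_k|\lesssim1\ \text{ for }\xi\ge\eta,\qquad|q_k|\lesssim\sqrt M\ \text{ for }\xi\ge-\eta.$$
Moreover $|q_k(\zeta_i)-H(\zeta_i)|\le3\varepsilon_0+o(1)$ for $i=1,2$.

In the remaining quarter of the disc, the harmonic measure of the arc is $O(|\zeta|^2/R^2)$. The two-constants theorem gives $|q_k|\lesssim\sqrt M$ for $|\zeta|\le\sqrt R$. Apply that theorem again in the half-disc $\{\xi<\eta,\ |\zeta|<\sqrt R\}$. It gives $|q_k|\lesssim1$ for $|\zeta|\le\sqrt R/\log R$.

By Cauchy's inequality, $q_k(\zeta_1)-q_k(\zeta_2)\to0$. This contradicts the choice of $\varepsilon_0$. $\square$

The example concerns approximation with controlled growth outside the domain. It does not disprove (1).

## Appendix A. A maximal inequality for boundary boxes

**Theorem A.1.** *Let $\Omega\subset\mathbb C^2$ be bounded and convex. For each $1<p<\infty$ there is $\varkappa(p)$ such that (16) holds for all $A\ge1$ and all sequences of sufficiently small numbers $\delta_j>0$.*

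We first list the properties of the balanced convex sets $\mathcal E=\mathcal E(w,\delta)$. Put $\tau(w,\delta)=\sup_{v\in\mathcal E}|v|$ and $\mu(w,\delta)=|\mathcal E|/\delta$. We call $B_{1/4}(w,\delta)$ a *core*.

**(a)** The set $\mathcal E$ contains $r\delta\mathbb B$ and increases with $\delta$. For $C\ge1$, convexity gives $\mathcal E(w,C\delta)\subset C\mathcal E(w,\delta)$.

**(b)** If $z\in B_A(w,\delta)$, then $\mathcal E(z,\delta)\subset(1+A)\mathcal E(w,\delta)$. Indeed, $w$ is a convex combination of $z$ and $w-(z-w)/A$. Similarly, if $z\in B_{1/2}(w,\delta)$, then $\mathcal E(w,\delta)\subset2\mathcal E(z,\delta)$.

**(c)** On $w+c\mathcal E$ we have $|\rho_0-1|\le c\delta$, by convexity and symmetry. For small $c$, this set therefore projects radially into the core. Conversely, the radial shell of thickness $\delta$ over $B_A$ lies in $w+CA\mathcal E$. Hence $\sigma(B_{1/4})\asymp\mu$ and $\sigma(B_A)\lesssim A^4\mu$.

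**(d)** Let $\nu$ satisfy $\operatorname{Re}\langle\nu,\cdot\rangle\le\rho_0$ with equality at $w$, and let $e$ be a unit vector in its kernel. Then $|\langle\nu,v\rangle|\le\delta$ on $\mathcal E$. Together with (a), this shows that $\mathcal E$ is comparable, up to constant dilations, to $\{\alpha e^\perp+\beta e:|\alpha|<\delta,\ |\beta|<\tau\}$.

**(e)** If the cores of $(w,\delta)$ and $(w',\delta')$ meet and $\delta'\le2\delta$, then (a) and (b) give $B_A(w',\delta')\subset B_{7A}(w,\delta)$ for $A\ge1$. So Vitali's selection, in order of decreasing $\delta$, applies to cores.

The main step is an overlap estimate of the kind used by Córdoba and Fefferman [2].

**Lemma A.2.** *Suppose the pairs $(w_i,\delta_i)$ have disjoint cores, and put $\chi=\sum_i\mathbf 1_{B_A(w_i,\delta_i)}$. For every $q\in\mathbb N$,*
$$\int_{\partial\Omega}\chi^q\,d\sigma\lesssim A^{C(q)}\sum_i\mu_i.$$

*Proof.* We may assume that the family is finite and that $\delta_1\le\delta_2\le\cdots$.

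Let $z\in B_A(w_i,\delta_i)$. Choose the phase of $e_i$ so that $w_i=z+\beta e_i+O(A\delta_i)$ with $0\le\beta\le A\tau_i$. By (d), we have $\rho_0(z+\zeta e_i)\le1+CA\delta_i$ on the convex hull of $0$ and the disc $|\zeta-\beta|\le c\tau_i$. So $(\nu_i,e_i)$ is a flat sector at $z$ with parameters $(c/A,\,CA\delta_i,\,c\tau_i)$.

Divide these indices into $O(A^2)$ classes according to the value of $\gamma$, so that Lemma 3.1 applies within each class. Suppose that $i<j$ are in the same class and $\tau_i\le2\tau_j$. Then $|\det(e_i,e_j)|\lesssim A^2\delta_j/\tau_i$. By (d), $\mathcal E_i\subset CA^2\mathcal E_j$, and so
$$B_{1/4}(w_i,\delta_i)\subset B_{CA^3}(w_j,\delta_j). \tag{22}$$
Write $i\prec j$ whenever $i<j$ and (22) holds. This relation does not involve $z$. Since the cores are disjoint,
$$\sum_{i:\,i\prec j}\mu_i\lesssim A^{12}\mu_j. \tag{23}$$

If $\chi(z)>CA^2k^2$, some class has more than $k^2$ members. By the Erdős–Szekeres theorem, it contains $k$ indices along which $\lfloor\log_2\tau_i\rfloor$ is either nondecreasing or strictly decreasing.

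*The nondecreasing case.* The $k$ indices are pairwise related by $\prec$. Put $Q=2q+2$ and let $k\ge Q$. Then $z\in B_A(w_{i_1},\delta_{i_1})$ for at least $\binom kQ$ chains $i_1\prec\dots\prec i_Q$. Summing over all chains and using (23), we see that such points $z$ have total measure $O(A^{12Q}k^{-Q}\sum\mu_i)$.

*The decreasing case.* Let $i$ and $j$ be the first and last indices. By (a) and (b),
$$\tau(z,\delta_i)\le\tau(z,\delta_j)\le2A\tau_j\le8A2^{-k}\tau_i.$$
We claim that, for every $(w,\delta)$ and $\eta>0$,
$$\sigma\{z\in B_A(w,\delta):\ \tau(z,\delta)\le\eta\,\tau(w,\delta)\}\lesssim A^4\eta\,\mu(w,\delta). \tag{24}$$

We may assume $\theta=3\eta<1$. The convex set $X=(w+CA\mathcal E)\cap\{\rho_0<1+\delta\}$ contains the points $\lambda z$ with $z\in B_A$ and $1-\delta\le\lambda\le1$. If $\lambda z\in\theta w+(1-\theta)X$, then $\theta\mathcal E\subset\mathcal E(z,2\delta)$. By (a), this gives $\tau(z,\delta)\ge\theta\tau(w,\delta)/2$.

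So the radial segments over the set in (24) lie in $X\setminus(\theta w+(1-\theta)X)$, whose volume is at most $4\theta|X|$. This proves (24). The points of the second case thus have total measure $O(A^52^{-k}\sum\mu_i)$.

Altogether, $\sigma\{\chi>CA^2k^2\}\lesssim A^{12Q}k^{-Q}\sum\mu_i$ for $k\ge Q$. Also $\sigma\{\chi\ge1\}\lesssim A^4\sum\mu_i$. The lemma follows. $\square$

*Proof of Theorem A.1.* By (c) and (e), the operator $\sup_\delta\mathcal M_{A,\delta}$ is of weak type $(1,1)$ with constant $O(A^4)$. It is therefore bounded on $L^p$ for $p>1$. So the map $(u_j)\mapsto(\mathcal M_{A,\delta_j}u_j)$ is bounded on $L^p(\ell^p)$ and on $L^p(\ell^\infty)$. Linearizing the suprema and interpolating proves (16) for $1<p\le2$.

For $p>2$, put
$$\mathcal M'\varphi(y)=\sup_\delta\frac1{\mu(y,\delta)}\int_{B_{3A}(y,\delta)}\varphi\,d\sigma,\qquad\varphi\ge0.$$
By (b), (c) and the Cauchy–Schwarz inequality,
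$$(\mathcal M_{A,\delta}u)^2(z)\lesssim\int|u(y)|^2\,\frac{\mathbf 1_{B_{3A}(y,\delta)}(z)}{\mu(y,\delta)}\,d\sigma(y).$$
Hence $\int(\mathcal M_{A,\delta}u)^2\varphi\lesssim\int|u|^2\mathcal M'\varphi$. By duality it suffices to bound $\mathcal M'$ on $L^{(p/2)'}$ by a power of $A$.

By (e), there are pairs with disjoint cores such that
$$\sigma\{\mathcal M'\varphi>\lambda\}\lesssim\sum\mu_i\le\lambda^{-1}\int\varphi\,\chi\,d\sigma,$$
where $\chi$ is formed with $3A$ in place of $A$. Hölder's inequality and Lemma A.2 show that $\mathcal M'$ is of weak type $(q',q')$ for every integer $q\ge2$, with a constant polynomial in $A$. Its norm on $L^\infty$ is $O(A^4)$. The Marcinkiewicz theorem completes the proof. $\square$
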